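\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}
\title{Arbitrary dynamics of reaction-diffusion fronts controlled by weak asymmetric nonlocal inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differential advection of a fast inhibitor turns the bistable Schl\"ogl model into an equation with asymmetric nonlocal coupling, which is known to change front velocities and to produce traveling waves. We prove that this mechanism can produce any robust finite-dimensional dynamics. Given a vector field on a ball of any dimension, we construct a chain of fast linear inhibitors, all carried by the same flow, such that the relative positions of fronts on a ring follow this vector field with arbitrarily small error on an attracting manifold. All coefficients are constant in space, the coupling is arbitrarily weak, and both homogeneous states remain stable. If couplings of both signs are allowed, every nonzero advection velocity has this property, whereas without advection all solutions approach stationary states. The proof rests on an equation of motion for the fronts with a controlled remainder. For a single inhibitor it also gives stable wave trains and their velocity.
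\end{abstract}

\maketitle

\section{Introduction}

Fronts, stationary stripes and traveling waves are the elementary patterns of active media \cite{CH}. Feedback that acts over a distance can select among them \cite{MS}. Such feedback arises naturally from a species that relaxes quickly and spreads far. If that species is also carried by a flow, left and right are no longer equivalent, and new instabilities become possible \cite{RM}.

Siebert, Alonso, B\"ar and Sch\"oll \cite{SABS} eliminated a fast advected inhibitor from a bistable system and obtained a scalar equation with an asymmetric kernel. They estimated the front velocities with a step profile. With a second fast species, linear analysis and simulations gave traveling waves for asymmetric coupling and Turing patterns for symmetric coupling. Other kernels were examined in Refs.~\cite{SS,Loe}. Systems with many fast diffusing species were later shown to approximate general symmetric kernels \cite{NTY,IT}. This leaves open how far control by asymmetric coupling can go.

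Complicated dynamics has been established in related models. Chirilus-Bruckner, van Heijster and Rademacher \cite{CHR} proved Shilnikov chaos for a front coupled to three slow linear fields. Their coupling is nonlinear, and they mention linear coupling with advection as a direction that they do not pursue. The program of realizing prescribed vector fields in parabolic equations goes back to Pol\'a\v{c}ik and Fiedler \cite{FP,Pol}. Vakulenko developed it for reaction-diffusion systems, using localized modes and ideas from neural networks \cite{Vak}. These constructions store the target dynamics in functions of position. In the homogeneous kink model of Ref.~\cite{Kinks}, it is stored in the initial profile of an additional field.

Here we show that the mechanism of Ref.~\cite{SABS} is itself sufficient to realize any vector field approximately (Theorem~\ref{main}). The only nonlinearity is the Schl\"ogl cubic, and the design consists of finitely many constant rates. The coupling is linear, weak and purely inhibitory, and the prescribed motion attracts an open set of initial data. To our knowledge no result of this kind was known for a translation-invariant scalar equation with nonlocal coupling.

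Several tools are borrowed. The reduction to front positions follows Carr and Pego and Fusco and Hale \cite{CP}; see Ref.~\cite{EI} for nonlocal equations. Hiding arbitrary dynamics under a dominant uniform inhibition is Smale's idea for competing species \cite{Sma}. The new step is to space the fronts so that a single convolution kernel gives every ordered pair of fronts its own interaction law.

Section~\ref{s.model} describes multi-front states of the uncoupled model. Section~\ref{s.nlc} derives their equation of motion and applies it to one inhibitor. Section~\ref{s.many} contains the main theorem. Section~\ref{s.limit} shows that it fails without advection or without inhibition. An invariant manifold lemma is proved in the Appendix.

\section{Model}\label{s.model}

We work on a ring of length $L$ with the Schl\"ogl kinetics \cite{Sch}
\begin{equation}
F(u)=-u(u-\alpha)(u-1),\qquad 0<\alpha<1 .
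\end{equation}
A linear loss term balances the two stable states. With $\beta=(1+\alpha)/3$ and $\sigma_M=(1-2\alpha)(2-\alpha)/9$ one has $F(u)-\sigma_Mu=-u(u-\beta)(u-2\beta)$. We put $u=\beta(1+v)$ and measure length in units of $\sqrt2/\beta$ and time in units of $2/\beta^2$. The balanced model becomes
\begin{equation}
\partial_tv=\partial_x^2v+f(v),\qquad f(v)=2v(1-v^2),
\end{equation}
with standing fronts $\pm\tanh x$.

Let $n$ be even, and let $a_1<\dots<a_n$ be points of the ring whose gaps are all at least $\Delta$. We place fronts of sign $s_j=(-1)^{j+1}$ at $x_j=a_j+y_j$, where $y$ belongs to
\[
Y_R=\{y\in\mathbb R^n:\ |y_i-y_j|\le R\ \text{for all } i,j\}.
\]
Let $S_y$ be the periodic step function with values $\pm1$ that jumps by $2s_j$ at $x_j$. Define
\begin{equation}
\rho=\tfrac12\sech^2x,\qquad V_y=\rho*S_y,\qquad
T_j=\partial_{y_j}V_y=-2s_j\sum_{m\in\mathbb Z}\rho(x-x_j-mL),
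\end{equation}
and $\mathcal L=\partial_x^2+f'(V)$. Brackets $\langle\cdot,\cdot\rangle$ denote the $L^2$ product on the ring. In Secs.~\ref{s.model} and \ref{s.vel}, $\Delta$ is large and constants depend only on $n$ and $R$.

The residual $\mathcal R=V''+f(V)$ is exponentially small. At a given point, let $x_*$ be the nearest front, and let $\zeta_1\le\zeta_2$ be the distances to the two nearest fronts. Then $V=\pm\tanh(x-x_*)+W$, where $W=O(e^{-2\zeta_2})$ is the sum of the tails $W_l$ of the other fronts. Since $W_l''=4W_l+O(W_l^2)$,
\[
\mathcal R=6\sech^2(x-x_*)\,W+O(e^{-4\zeta_2})=O(e^{-2(\zeta_1+\zeta_2)}).
\]
Together with the overlap integrals of the tails, this gives
\begin{equation}\label{tails}
|\mathcal R|+|\mathcal LT_j|\le Ce^{-2\Delta},\qquad
|\langle T_i,T_j\rangle-\tfrac43\delta_{ij}|+|\langle T_i,V\rangle|\le CLe^{-2\Delta},
\end{equation}
where we used $\mathcal LT_j=\partial_{y_j}\mathcal R$. The same bounds hold for derivatives of any fixed order.

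We also need the operator
\begin{equation}
A(y)=-\mathcal L+3\sum_jT_j\langle T_j,\cdot\rangle=-\partial_x^2+B(y).
\end{equation}
For one front on the line, $-\mathcal L=-\partial_x^2+4-6\sech^2x$ has spectrum $\{0,3\}\cup[4,\infty)$ and null vector $\sech^2x$. The rank-one term moves $0$ to $4$, so that $A\ge3$.

On the ring, choose $\chi_j$ with $\sum\chi_j^2=1$, $|\chi_j'|\le C/\Delta$, and $\chi_j=1$ within $\Delta/4$ of $a_j$. Then $\|\varphi'\|_{L^2}^2=\sum\|(\chi_j\varphi)'\|_{L^2}^2+O(\Delta^{-2})\|\varphi\|_{L^2}^2$. Applying the one-front bound to each $\chi_j\varphi$ gives $A(y)\ge2$ for large $\Delta$.

The operator $B(y)$ and its $y$-derivatives are uniformly bounded on $L^2$ and $H^1$. Let $b_0$ bound $B$ on $L^2$. Then $\langle A\varphi,\varphi\rangle\ge\|\varphi'\|_{L^2}^2-b_0\|\varphi\|_{L^2}^2$ and $\langle A\varphi,-\varphi''\rangle\ge-\frac14b_0^2\|\varphi\|_{L^2}^2$. We give $H^1$ the product $(\varphi,\psi)=\langle\varphi',\psi'\rangle+b_0^2\langle\varphi,\psi\rangle$, with norm $\|\cdot\|$. The three inequalities combine to
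\begin{equation}\label{coer}
(A(y)\varphi,\varphi)\ge\nu\|\varphi\|^2 ,
\end{equation}
with $\nu>0$ independent of $L$ and $y$.

\section{Nonlocal coupling}\label{s.nlc}

\subsection{Reaction-diffusion-advection equations}

Consider $N$ fast species, each produced by its predecessor and all carried by the same flow:
\begin{align}
\partial_tu&=F(u)-\sigma_0u-\sum_{j=1}^N\sigma_jw_j+\partial_x^2u,\label{u}\\
\tau\partial_tw_j&=w_{j-1}-w_j-\xi\partial_xw_j+D\partial_x^2w_j,\qquad w_0=u,\quad D>0.\label{w}
\end{align}
For $N=1$ and $\tau=0$, the choices $\sigma_0=0$ and $\sigma_0=-\sigma_1$ give the single-kernel equation and the noninvasive equation of Ref.~\cite{SABS}. The sign of $\xi$ is chosen to match the dispersion relations there.

We assume $\sigma=\sum_{j\ge1}\sigma_j>0$ and the balance condition $\sigma_0+\sigma=\sigma_M$. This covers noninvasive coupling at $\alpha=1/2$. It also covers $\sigma_0=0$ with $\alpha$ slightly below $1/2$, and any $\alpha$ with a suitable $\sigma_0$.

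We rescale the $w_j$ like $u$, and from now on express $\tau,\xi,D,L$ in the units of Sec.~\ref{s.model}. With $\varepsilon=2\sigma/\beta^2$ and $p_j=\sigma_j/\sigma$,
\begin{equation}\label{rda}
\partial_tv=\partial_x^2v+f(v)-\varepsilon\Big(\sum_jp_jw_j-v\Big),\qquad
\tau\partial_tw_j=w_{j-1}-\mathcal Dw_j ,
\end{equation}
where $w_0=v$ and $\mathcal D=1+\xi\partial_x-D\partial_x^2$. For $\tau=0$ this reduces to
\begin{equation}\label{nl}
\partial_tv=\partial_x^2v+f(v)-\varepsilon(K*v-v),
\end{equation}
where $\hat K(k)=\int Ke^{-ikx}\,dx$ is given by
\begin{equation}\label{chain}
\hat K=\sum_{j=1}^Np_j\hat G^{\,j},\qquad \hat G(k)=\frac1{1+i\xi k+Dk^2}.
\end{equation}
We call a real kernel \emph{admissible} if $\hat K(0)=1$ and $|\hat K(k)|\le2$ for all $k\in(2\pi/L)\mathbb Z$. Nonnegative weights $p_j$ always give an admissible kernel.

\subsection{Stability analysis of the homogeneous states}\label{s.hom}

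The states $v=\pm1$ of Eq.~(\ref{nl}) have the dispersion relation
\begin{equation}
\lambda=-4-k^2-\varepsilon[\hat K(k)-1].
\end{equation}
They are stable for every admissible kernel if $\varepsilon<4/3$. For nonnegative weights this remains true for all $\tau>0$. Indeed, $\hat G$ is then replaced by $(1+\tau\lambda+i\xi k+Dk^2)^{-1}$, so $\mathrm{Re}\,\lambda\ge0$ would imply $|\lambda+4+k^2|\le2\varepsilon$, which is impossible. The patterns below therefore do not come from a wave instability.

\subsection{Velocity of the fronts}\label{s.vel}

\begin{proposition}\label{red}
Let $K$ be admissible and put $\delta=\sqrt L\,\varepsilon+Le^{-2\Delta}$. If $\Delta$ is large and $\delta$ is small, with thresholds depending only on $n$ and $R$, then Eq.~(\ref{nl}) has a locally invariant manifold
\[
v=V_y+\Phi(y),\qquad y\in Y_R,\qquad \|\Phi\|_{C^1}\le C\delta .
\]
It attracts nearby solutions exponentially in $H^1$ as long as $y$ stays in $Y_R$. On the manifold,
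\begin{equation}\label{motion}
\dot y_i=\tfrac32\varepsilon s_i\,(\rho*\rho*K*S_y)(x_i)+r_i(y),\qquad
\|r\|_{C^1}\le CL(\varepsilon^2+e^{-2\Delta}).
\end{equation}
The right-hand side depends only on the differences $y_i-y_j$ and has a Lipschitz derivative. If $K$ has the form (\ref{chain}), the same holds for the system (\ref{rda}) for all sufficiently small $\tau>0$.
\end{proposition}

\emph{Proof.} Writing $v=V_y+\varphi$ gives $\partial_tv=\mathcal L\varphi+H$, with
\[
H=\mathcal R-6V\varphi^2-2\varphi^3-\varepsilon(K*v-v).
\]
We have $\|V\|\le C\sqrt L$, and $H^1$ is an algebra with a constant independent of $L$. Hence, on the ball $\|\varphi\|\le\sqrt\delta$,
\begin{equation}\label{Hb}
\|H\|+\|\partial_yH\|\le C\delta,\qquad\|\partial_\varphi H\|\le C\sqrt\delta .
\end{equation}
The decomposition is not unique, so we may prescribe the evolution of $y$. We take
\begin{align}
\sum_jM_{ij}\dot y_j&=\langle\mathcal LT_i,\varphi\rangle+\langle T_i,H\rangle+4\langle T_i,\varphi\rangle,\label{ext1}\\
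\dot\varphi&=\mathcal L\varphi+H-\sum_jT_j\dot y_j,\label{ext2}
\end{align}
where $M_{ij}=\langle T_i,T_j\rangle-\langle\partial_{y_j}T_i,\varphi\rangle$. Every solution with $y\in Y_R$ yields a solution of Eq.~(\ref{nl}).

To define these equations on all of $\mathbb R^n$, we evaluate $V$ and $T_j$ at a smooth cutoff of $y$. The cutoff is the identity on $Y_R$, keeps the differences $y_i-y_j$ bounded, and commutes with common translations. The derivative in $M_{ij}$ is taken after the cutoff. Direct differentiation then gives, for all $y$,
\begin{equation}\label{orth}
\frac d{dt}\langle T_i,\varphi\rangle=-4\langle T_i,\varphi\rangle .
\end{equation}

By Eq.~(\ref{tails}), $M=\frac43I+O(\delta+\|\varphi\|)$. Thus $\dot y_i=3\langle T_i,\varphi\rangle+\tilde g_i$, where $\tilde g$ obeys the bounds (\ref{Hb}), and
\[
\dot\varphi=-A(y)\varphi+H-\sum_jT_j\tilde g_j .
\]
After dividing $\varphi$ by $\sqrt\delta$, this system satisfies Lemma~\ref{lem} of the Appendix with $\mu=C\sqrt\delta$, by Eq.~(\ref{coer}). Undoing the scaling gives an attracting invariant graph with $\|\Phi\|_{C^1}\le C\delta$. The graph is unique, so it inherits the translation symmetry.

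Solutions on the graph have bounded $\varphi$ for $t\to-\infty$. Equation~(\ref{orth}) therefore forces $\langle T_i,\Phi\rangle=0$. Inserting $\varphi=\Phi$ into Eq.~(\ref{ext1}) and using Eq.~(\ref{tails}) gives
\[
\dot y_i=-\tfrac34\varepsilon\langle T_i,K*V\rangle+O(\delta^2+Le^{-2\Delta})
\]
in $C^1$. This is Eq.~(\ref{motion}).

For $0<\tau\le1$, put $\omega_j=w_j-\mathcal D^{-j}v$, so that $\omega_0=0$. Then $H$ acquires the term $-\varepsilon\sum p_j\omega_j$, and
\[
\tau\dot\omega_j=\omega_{j-1}-\mathcal D\omega_j-\tau\mathcal D^{-j}(\mathcal L\varphi+H).
\]
Use the norm $\|\omega\|^2=\Gamma\sum_j4^{-j}\|\omega_j\|^2$. Since $(\mathcal D\omega_j,\omega_j)\ge\|\omega_j\|^2$, the operator $\omega_j\mapsto\mathcal D\omega_j-\omega_{j-1}$ satisfies Eq.~(\ref{coer}) with $\nu=1/2$. Choose $\Gamma$ so large that the new term in $H$ is at most $\delta^2\|\omega\|$. Because $D>0$, the operator $\mathcal D^{-j}\mathcal L$ is bounded on $H^1$. The last term in the equation for $\omega$ therefore has $C^1$ norm at most $\delta$ once $\tau$ is small. Lemma~\ref{lem} now applies to the pair $(\varphi,\omega)$, and all estimates are unchanged. \proofend

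\subsection{Wave trains for one inhibitor}

Let $N=1$ and $\xi>0$. The kernel $G$ equals $e^{-x/\ell}/(\ell+\ell')$ for $x>0$ and $e^{x/\ell'}/(\ell+\ell')$ for $x<0$, where
\[
\ell=\tfrac12\big(\xi+\sqrt{\xi^2+4D}\big),\qquad \ell'=\ell-\xi .
\]

\begin{proposition}\label{train}
Suppose $\ell>1$ and let $n\ge2$ be even. For every sufficiently small $\varepsilon>0$, Eq.~(\ref{nl}) on the ring $L=n\ln(1/\varepsilon)$ has a traveling wave with $n$ fronts that is asymptotically stable up to translation. Its velocity is $c+o(\varepsilon)$, where
\begin{equation}\label{speed}
c=-\frac{3\varepsilon\xi}{\pi}\int_0^\infty
\left(\frac{\pi k/2}{\sinh(\pi k/2)}\right)^{2}\frac{dk}{(1+Dk^2)^2+\xi^2k^2}.
\end{equation}
The same holds for the system (\ref{rda}) when $\tau$ is sufficiently small.
\end{proposition}

\emph{Proof.} Take equally spaced $a_j$ with $\Delta=\ln(1/\varepsilon)$. The function $J=\rho*\rho*G$ on the line satisfies $J(x)\sim C_0e^{-x/\ell}$ with $C_0>0$, and $J(-x)=o(e^{-x/\ell})$, as $x\to+\infty$. The remainder in Eq.~(\ref{motion}) is $O(\varepsilon\Delta e^{-\Delta})$, which is $o(\varepsilon e^{-\Delta/\ell})$ because $\ell>1$. In terms of the gaps $\Delta_i=x_i-x_{i-1}$ we obtain, in $C^1$,
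\[
\dot x_i=-\tfrac32\varepsilon\int J\sgn x\,dx+3\varepsilon C_0\ell\,e^{-\Delta_i/\ell}+o(\varepsilon e^{-\Delta/\ell}).
\]
The first term equals $c$. This follows from $\int J\sgn x\,dx=-\frac2\pi\int_0^\infty k^{-1}\mathrm{Im}\,\hat J\,dk$ and $\hat\rho=(\pi k/2)/\sinh(\pi k/2)$.

Multiply time by $3\varepsilon C_0e^{-\Delta/\ell}$. The deviations $\theta_i=\Delta_i-\Delta$, whose sum is zero, then obey
\[
\dot\theta_i=\ell\,(e^{-\theta_i/\ell}-e^{-\theta_{i-1}/\ell})+o(1).
\]
The limiting system has an equilibrium at $\theta=0$ with eigenvalues $-(1-e^{-2\pi im/n})$, $m=1,\dots,n-1$. All have negative real part, so this sink persists. Constant gaps on the attracting manifold give a rigidly traveling wave. \proofend

One inhibitor thus supports stable waves at arbitrarily weak coupling. Waves coexisting with two stable homogeneous states were seen numerically in Ref.~\cite{SABS}, at much stronger coupling.

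\section{Many nonlocal couplings}\label{s.many}

\subsection{Prescribed front dynamics}

\begin{theorem}\label{main}
Let $X$ be a $C^1$ vector field on a closed ball $\mathcal B\subset\mathbb R^d$, and let $\vartheta>0$. There are $L$, $N$, $\xi>0$, $D>0$, weights $p_j>0$ with sum one, a coupling $0<\varepsilon<\vartheta$, and $\tau_0>0$ with the following property.

For $0\le\tau\le\tau_0$, the system (\ref{rda}) has a locally invariant $C^1$ manifold of multi-front states. Its coordinates are the position of a reference front and the displacements $z\in\mathcal B$ of $d$ other fronts relative to it. The manifold attracts nearby solutions exponentially as long as $z$ stays in $\mathcal B$. On it, after a constant rescaling of time,
\begin{equation}
\dot z=X(z)+r(z),\qquad\|r\|_{C^1(\mathcal B)}<\vartheta .
\end{equation}
If weights of both signs are allowed, then $D>0$ and $\xi\ne0$ may be prescribed arbitrarily, and the kernel is still admissible.
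\end{theorem}

A compact hyperbolic set persists under $C^1$-small perturbations, up to orbit equivalence \cite{KH}. Every such set of every finite-dimensional flow therefore occurs in the system (\ref{rda}), modulo translations. Hyperbolic attractors occur as attractors of the full system. The same applies to the Lorenz attractor, in the sense that it persists as a robust strange attractor \cite{Tuc}.

The proof takes up the rest of this section. We choose, in this order, a polynomial approximation of $X$, a range $R$, a small rate $\kappa$, the kernel profiles, the spacing $\Delta$, the chain, and $\tau_0$.

\subsection{Pair interactions}

Approximate $X$ within $\vartheta/2$ in $C^1(\mathcal B)$ by a polynomial field $\tilde X$. Powers of linear forms span the polynomials, so
\begin{equation}\label{ridge}
\tilde X_i(z)=\sum_{q\in Q_i}h_q(\mathbf c_q\cdot z).
\end{equation}
Here the $h_q$ are polynomials in one variable, and the $Q_i$ are disjoint finite sets of labels larger than $d$. We write $i(q)=i$ for $q\in Q_i$.

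A pulse is an interval on which $S_y=1$. We use a reference pulse $0$, pulses $1,\dots,d$, and one auxiliary pulse for each $q$. The number $n$ of fronts is twice the number of pulses, so $n\ge4$. Let $y_m^+$ and $y_m^-$ be the displacements of the left edge ($s=1$) and the right edge ($s=-1$) of pulse $m$. Together with $y_0^+$, the quantities
\begin{equation}
z_i=y_i^+-y_0^+,\qquad e_q=y_q^+-y_{i(q)}^+-\mathbf c_q\cdot z,\qquad b_m=y_m^--y_m^+
\end{equation}
are linear coordinates on $\mathbb R^n$. Fix $R$ so that $Y_R$ contains all points with $z$ in a closed neighborhood of $\mathcal B$ and $|(e,b)|\le1$.

We want the edges to move with the velocities
\begin{equation}\label{U}
U_0^+=0,\qquad U_i^+=\kappa Z_i,\qquad U_q^+=-e_q,\qquad U_m^-=U_m^+\big|_{\kappa=0}-b_m ,
\end{equation}
where
\[
Z_i=\sum_{q\in Q_i}h_q(y_q^+-y_i^+)=\sum_{q\in Q_i}h_q(\mathbf c_q\cdot z+e_q).
\]
Each auxiliary pulse thus tracks one linear form of $z$, and pulse $i$ responds to its distance from that pulse.

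Now number the fronts consecutively from $1$ to $n$ again. A linear function invariant under common translations is a combination of the differences $y_i-y_j$, for any fixed $i$. Hence every velocity in Eq.~(\ref{U}) has the form
\begin{equation}\label{pair}
U_i=\sum_{j\ne i}P_{ij}(y_i-y_j)
\end{equation}
with polynomials $P_{ij}$.

\subsection{Construction of the kernel}

We first arrange that all ordered pairs of fronts have different separations. Set
\begin{equation}
a_j=10^j\Delta,\qquad L=\Lambda\Delta,\qquad\Lambda=2\sum_{j=1}^n(-1)^j10^j\ge1.8\times10^n .
\end{equation}
At $y=0$ the pulses cover exactly half of the ring. The mean of $S_y$ is therefore $(2/L)\sum_mb_m$. Moreover, for $l\ne m$,
\begin{equation}\label{sidon}
\mathrm{dist}\big(a_i-a_j-a_l+a_m,\,L\mathbb Z\big)\ge\Delta\quad\text{unless }(l,m)=(i,j).
\end{equation}

To see this, note that the integer $10^i-10^j-10^l+10^m$ has modulus less than $2\Lambda$. If it is a multiple of $\Lambda$, it equals $0$ or $\pm\Lambda$. A combination of distinct powers of ten with integer coefficients of modulus at most $4$ vanishes only if all coefficients vanish. The value $0$ thus requires $(l,m)=(i,j)$. The values $\pm\Lambda$ are impossible, since their coefficients have total modulus $2n>4$.

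Convolution with $\rho*\rho$ maps $x^m$ to $x^m$ plus lower powers, so it is a bijection on polynomials. Take the preimage of $P_{ij}$ and cut it off far outside $[-R,R]$. Since $\rho$ decays exponentially, this gives $\gamma_{ij}\in C_c^\infty(\mathbb R)$ such that $\tilde P_{ij}=\rho*\rho*\gamma_{ij}$ is within $\kappa^2$ of $P_{ij}$ in $C^1[-R,R]$. Define
\begin{equation}\label{kernel}
K_*(x)=\frac1L\Big[1+\eta\sum_{l\ne m}s_ls_m\gamma_{lm}'(x-a_l+a_m)\Big],\qquad
\eta=\Big(1+\sum_{l\ne m}\|\gamma_{lm}'\|_\infty\Big)^{-1},
\end{equation}
with each $\gamma_{lm}$ extended periodically. For large $\Delta$ this kernel is positive and has integral one. The number $\eta$ does not depend on $\Delta$.

Using $S_y'=\sum_j2s_j\delta_{x_j}$, we find
\[
(\rho*\rho*K_**S_y)(x_i)=\frac2L\sum_mb_m+\frac{2\eta}L\sum_j\sum_{l\ne m}s_js_ls_m\tilde P_{lm}(x_i-x_j-a_l+a_m),
\]
with the $\tilde P_{lm}$ also periodized. By Eq.~(\ref{sidon}), the terms other than $\tilde P_{ij}(y_i-y_j)$ are exponentially small in $\Delta$, together with their derivatives.

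Choose $\varepsilon=L^{-3}$. Then $\delta\to0$ as $\Delta\to\infty$, so Proposition~\ref{red} applies. In the time $t'=3\varepsilon\eta t/L$ its remainder is at most $C\eta^{-1}(L^{-1}+L^5e^{-2\Delta})$, which also tends to zero. For large $\Delta$ we therefore have $\varepsilon<\vartheta$ and
\begin{equation}\label{designed}
\frac{dy_i}{dt'}=U_i(y)+\frac{s_i}\eta\sum_mb_m+O(\kappa^2)\qquad\text{in }C^1(Y_R).
\end{equation}
Here and below, the constants are independent of $\kappa$ and $\eta$.

\subsection{Realization by advected species}

Keep $\Delta$, $L$ and $\varepsilon$ fixed. The leading term of Eq.~(\ref{motion}) is a Fourier series containing the exponentially decaying factor $\hat\rho^2$. It therefore converges in $C^1(Y_R)$ whenever admissible multipliers $\hat K$ converge pointwise. The bound on the remainder is uniform in $K$. So Eq.~(\ref{designed}) remains valid for a chain kernel, provided that admissible kernels of the form (\ref{chain}) approximate $\hat K_*$ pointwise. It then also holds for small $\tau>0$.

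For positive weights we use the classical approximation by mixtures of convolution powers \cite{Asm}. Take
\begin{equation}
\xi=L/N,\qquad D=\xi^2,\qquad p_j=\int_{(j-1)\xi}^{j\xi}K_*(x)\,dx>0 .
\end{equation}
For fixed $k$ we have $\ln\hat G=-i\xi k+O(\xi^2)$. Hence $\hat G^j=e^{-ij\xi k}+O(\xi)$ uniformly in $j\le N$, and $\sum p_j\hat G^j\to\hat K_*(k)$ as $N\to\infty$.

Next let $D>0$ and $\xi\neq0$ be prescribed. Since $\mathrm{Im}(1/\hat G)=\xi k$, the numbers $\hat G(k)$, $k\in(2\pi/L)\mathbb Z$, are distinct. Together with their only limit point $0$, they form a countable compact set. On this set, $\hat G(k)\mapsto\hat K_*(k)$ and $0\mapsto0$ define a continuous function.

On a compact subset of $\mathbb C$ with empty interior and connected complement, every continuous function is a uniform limit of polynomials (Lavrentiev's case of Mergelyan's theorem \cite{Rud}). Our function commutes with complex conjugation, so the coefficients can be taken real. Subtract the constant term and divide by the value at $1$. This gives kernels of the form (\ref{chain}) with $\hat K\to\hat K_*$ uniformly, and they are eventually admissible.

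\subsection{Reduced dynamics}

The term $\eta^{-1}\sum b_m$ in Eq.~(\ref{designed}) is large. However, it is the same for all left edges, so it cancels from $z$ and $e$. In the equations for the widths it is stabilizing. Explicitly,
\begin{align}
dz/dt'&=\kappa Z(z,e)+O(\kappa^2),\nonumber\\
de/dt'&=-e+O(\kappa),\\
db/dt'&=-(I+2\eta^{-1}\mathbf 1\mathbf 1^{T})\,b+O(\kappa),\nonumber
\end{align}
with all errors measured in $C^1$ and $\mathbf 1=(1,\dots,1)^T$. The matrix in parentheses is symmetric and at least $I$, whatever the value of $\eta$.

After a cutoff in $z$ outside $\mathcal B$, Lemma~\ref{lem} applies with $\nu=1$ and $\mu=C\kappa$. It gives an attracting graph $(e,b)=\Psi(z)$ with $\|\Psi\|_{C^1}\le C\kappa$. Since $Z(z,0)=\tilde X(z)$, the motion on this graph is
\[
dz/dt'=\kappa\,[\tilde X(z)+O(\kappa)]\qquad\text{in }C^1(\mathcal B).
\]
The constant does not depend on the choices made after $\kappa$. We may therefore fix $\kappa$ at the outset so that this error is below $\vartheta/2$.

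Finally, a solution near the manifold of Proposition~\ref{red} obeys Eq.~(\ref{motion}) up to an exponentially decaying forcing. With this forcing added, inequality (\ref{attr}) still gives exponential decay of $(e,b)-\Psi(z)$. The smaller manifold thus attracts in the full phase space. This completes the proof of Theorem~\ref{main}. \proofend

As an example, the Lorenz system has a representation (\ref{ridge}) with seven terms:
\begin{align*}
X_1&=10(z_2-z_1),\\
X_2&=(28z_1-z_2)-\tfrac14(z_1+z_3)^2+\tfrac14(z_1-z_3)^2,\\
X_3&=-\tfrac83z_3+\tfrac14(z_1+z_2)^2-\tfrac14(z_1-z_2)^2 .
\end{align*}
Eleven pulses therefore suffice for every accuracy.

For $\tau=0$ and weights of both signs, the chain can be replaced by species that are all produced directly by $u$, as in Ref.~\cite{SABS}. A species with decay rate $\lambda_0$ has the multiplier $(\lambda_0+i\xi k+Dk^2)^{-1}$. Its difference quotients in $\lambda_0$ at $\lambda_0=1$ converge uniformly in $k$ to nonzero multiples of the powers $\hat G^j$.

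\section{Limit cases}\label{s.limit}

Two standard arguments show that Theorem~\ref{main} needs both advection and inhibition. We take $\tau=0$.

\subsection{No advection}

If $\xi=0$, the kernel (\ref{chain}) is even for all $N$ and all weights. The functional
\begin{equation}
\mathcal E=\frac12\int\big[(\partial_xv)^2+(1-v^2)^2+\varepsilon v(K*v-v)\big]\,dx
\end{equation}
then satisfies $d\mathcal E/dt=-\int(\partial_tv)^2dx$. The quartic term dominates the coupling, so orbits are bounded in $H^1$. They are precompact by parabolic smoothing. By LaSalle's principle \cite{Hen}, every solution approaches the set of stationary states. The second part of Theorem~\ref{main} therefore holds exactly when $\xi\ne0$.

\subsection{No inhibition}

If $\sigma_j\le0$ for all $j\ge1$, the nonlocal term in Eq.~(\ref{u}) is order preserving. The equation then generates a strongly monotone, compact semiflow on the continuous functions on the ring, with bounded orbits. For such a semiflow, a dense set of initial data approaches the set of equilibria \cite{Hir}. No periodic orbit or traveling wave can then be attracting, whatever the value of $\xi$.

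\section{Discussion}

Reference~\cite{SABS} found that advection of a fast inhibitor replaces stationary patterns by traveling waves. With more fast species the contrast becomes complete. In the limit of fast relaxation, symmetric coupling allows only an approach to stationary states. Asymmetric coupling allows every robust finite-dimensional dynamics, even when it is weak and purely inhibitory. The reason is that a pair of fronts samples the kernel at two opposite separations, which makes action and reaction independent.

The result has limits. The ring length and the number of species in our construction are very large, and the prescribed motion is slow. Attraction is local and refers to perturbations on the ring. The kinetics is tuned to the balance condition. For a single inhibitor we have proved stable waves, but not chaos. Whether the two- and three-variable models of Ref.~\cite{SABS} have strange attractors is not settled here.

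\appendix
\section{Invariant manifold lemma}

The following version of the Lyapunov--Perron construction \cite{Hen} has the uniformity needed above.

Let $E=E_1\times E_2$ be a product of Hilbert spaces, where $E_2$ may be trivial. Let $\Theta=\mathrm{diag}(1,\tau)$ with $0<\tau\le1$, and let $A(y)=\mathrm{diag}(A_1+B(y),A_2)$. We assume that $-A_1$ and $-A_2$ generate strongly continuous semigroups. We also assume that $B(y)$ is a bounded operator with Lipschitz derivative in $y$, that $\|B\|_{C^1}\le b_1$, and that $(A(y)\varphi,\varphi)\ge\nu\|\varphi\|^2$ with $\nu>0$.

\begin{lemma}\label{lem}
Consider
\[
\dot y=g_1(y,\varphi),\qquad\Theta\dot\varphi=-A(y)\varphi+g_2(y,\varphi)
\]
for $y\in\mathbb R^n$ and $\|\varphi\|\le1$. Suppose that $g_1$ and $g_2$ have Lipschitz derivatives and $C^1$ norms at most $\mu$. There are $\mu_0$ and $C$, depending only on $\nu$ and $b_1$, such that the following holds for $\mu\le\mu_0$. The initial values of solutions that remain in the ball for all $t\le0$ form an invariant graph $\varphi=\Phi(y)$. The map $\Phi$ has a Lipschitz derivative, $\|\Phi\|_{C^1}\le C\mu$, and the graph attracts nearby solutions exponentially.
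\end{lemma}

\emph{Proof.} Put $|\psi|_\lambda=\sup_{t\le0}e^{\lambda t}\|\psi(t)\|$ and $\gamma=\nu/4$. For any continuous path $y(t)$, consider the linear problem
\[
\Theta\dot\varphi=-A(y(t))\varphi+p(t).
\]
Its two blocks contract at the rates $\nu$ and $\nu/\tau$, and are forced by $p_1$ and $p_2/\tau$. For $0\le\lambda\le2\gamma$ it therefore has a unique solution with $|\varphi|_\lambda<\infty$. This solution satisfies $|\varphi|_\lambda\le C|p|_\lambda$, uniformly in $\tau$.

Fix $y_0$ and take continuous pairs $(y,\varphi)$ on $t\le0$ with $|y(t)-y_0|\le|t|$ and $\|\varphi(t)\|\le1$. Map such a pair to $(\bar y,\bar\varphi)$, where $\bar y=y_0+\int_0^tg_1(y,\varphi)$ and $\bar\varphi$ solves the linear problem with $p=g_2(y,\varphi)$. Then $|\bar\varphi|_0\le C\mu$. The difference of two images $\bar\varphi,\bar\varphi^*$ solves the linear problem with forcing
\[
g_2(y,\varphi)-g_2(y^*,\varphi^*)-[B(y)-B(y^*)]\bar\varphi^* .
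\]
The map thus has Lipschitz constant $C\mu$ in $|\cdot|_\gamma$. For small $\mu$ it has a unique fixed point $\mathcal Z(y_0)$, which is Lipschitz in $y_0$. Let $\Phi(y_0)$ be its $\varphi$ component at $t=0$. Invariance follows from uniqueness.

The same estimate shows that the linearized fixed-point equation is uniquely solvable with either weight $\gamma$ or $2\gamma$. Let $\mathcal Z'h$ be its solution for an increment $h$ of $y_0$. Its $\varphi$ component is at most $C\mu|h|$ in $|\cdot|_\gamma$. The remainder $\mathcal Z(y_0+h)-\mathcal Z(y_0)-\mathcal Z'h$ solves the linearized equation with a forcing of order $|h|^2e^{2\gamma|t|}$. It is therefore $O(|h|^2)$ in $|\cdot|_{2\gamma}$, uniformly in $y_0$. This proves the regularity of $\Phi$ and the bound on its derivative.

Solutions on the graph are continuously differentiable in time, so $\Phi(y)$ lies in the domain of $A$. For any other solution, $\psi=\varphi-\Phi(y)$ satisfies
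\[
\Theta\dot\psi=-A(y)\psi+g_2(y,\varphi)-g_2(y,\Phi)-\Theta\,\Phi'(y)\,[g_1(y,\varphi)-g_1(y,\Phi)].
\]
For small $\mu$ this gives
\begin{equation}\label{attr}
\frac d{dt}(\Theta\psi,\psi)\le-\nu\|\psi\|^2\le-\nu(\Theta\psi,\psi).
\end{equation}
Solutions that start close to the graph thus stay in the ball and approach the graph exponentially. \proofend

\end{document}
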